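\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\BC}{{\mathbb C}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\Gal}{{\mathrm{Gal}}}
\newcommand{\Aut}{{\mathrm{Aut}}}
\newcommand{\ord}{{\mathrm{ord}}}
\renewcommand{\mod}{\ \mathrm{mod}\ }

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Birch's lemma and quadratic twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Coates, Li, Tian and Zhai on quadratic twists of analytic rank $0$ and $1$ with a prescribed number of prime factors. It consists in applying Birch's original argument once, to an explicit map from a modular curve of higher level. It uses neither induction nor Heegner points of higher conductor, and needs the Gross--Zagier theorem only for the trivial character.
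\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $E/\BQ$ be an elliptic curve of conductor $C$. For a square free integer $M$, denote by $E^{(M)}$ its quadratic twist by $M$, and by $L(E^{(M)},s)$ the $L$-series of this twist. Zeros of order $0$ and of order $1$ at $s=1$ each occur for infinitely many $M$ (see \cite{W}, \cite{BFH}, \cite{MM}), and a proof of Goldfeld's conjecture that each occurs with density $1/2$ has been announced in \cite{OAI}. These statements do not control the number of prime factors of $M$. By modularity, we can fix a non-constant morphism over $\BQ$
\[
f: X_0(C)\to E
\]
with $f([\infty])=O$. The image $f([0])$ of the cusp $0$ lies in $E(\BQ)$. Our purpose is to give a simpler proof of the following theorem of Coates, Li, Tian and Zhai \cite[Theorem 1.1]{CLTZ}.

\begin{thm}\label{main}
Suppose that
\begin{enumerate}
\item $f([0])\notin 2E(\BQ)$,
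\item $E$ has good supersingular reduction at some prime $q_1\equiv 1\mod 4$ modulo which $C$ is a square.
\end{enumerate}
Then, among the square free integers $M$ with exactly $k$ prime factors, infinitely many satisfy $\ord_{s=1}L(E^{(M)},s)=1$ for each $k\geq 1$, and infinitely many satisfy $L(E^{(M)},1)\neq 0$ for each $k\geq 2$.
\end{thm}

\noindent We shall obtain it from an explicit statement. Let $\phi=\sum_{n\geq 1}a_ne^{2\pi inz}$ be the newform of $E$. Borrowing a term from \cite{SZ}, we call a prime $q$ {\it admissible} if
\[
q\nmid 2C \quad\text{and}\quad q+1-a_q\equiv 2\mod 4.
\]
In particular, $a_q$ is then even. For odd $D>0$, put $D^*=(-1)^{(D-1)/2}D$.

\begin{thm}\label{explicit}
Suppose that $f([0])\notin 2E(\BQ)$, and let $R$ be a product of $r\geq 0$ distinct admissible primes.
\begin{enumerate}
\item[(i)] We have $L(E^{(R^*)},1)\neq 0$.
\item[(ii)] Let $\ell>3$ be a prime $\equiv 3\mod 4$ such that all primes dividing $CR$ split in $\BQ(\sqrt{-\ell})$. Then $L(E^{(-\ell R^*)},s)$ has a simple zero at $s=1$.
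\end{enumerate}
\end{thm}

\noindent Theorem \ref{main} follows at once. Since $q_1\geq 5$ is supersingular, we have $a_{q_1}=0$, and so $q_1$ is admissible. For $q\nmid 2C$, the class of $q+1-a_q$ modulo $4$ is the determinant of $1-\mathrm{Frob}_q$ on $E[4]$. Hence Chebotarev's theorem for $\BQ(E[4])$ gives infinitely many admissible primes. For each $R$, the infinitely many primes $\ell\equiv -1\mod 8CR$ satisfy the hypothesis of (ii). Now take $M=-\ell R^*$ with $r=k-1$, and $M=R^*$ with $r=k$. Note that the condition that $C$ be a square modulo $q_1$ has not been used, and that $k=1$ is allowed in both assertions.

\medskip

The case $r=0$ rests on the lemma of Heegner and Birch \cite{H}, \cite{B}. To treat several primes, \cite{CLTZ} works with Heegner points of conductor $R$ on $X_0(C)$. That proof uses the structure of the ring class fields, Kolyvagin's norm relations, a descent by Galois cohomology, and the generalized Gross--Zagier formula of \cite{YZZ}, \cite{CST} for ramified ring class characters (see also \cite{CLW}). With the same tools and an induction on $r$, Shu and Zhai \cite{SZ} extended the result to all admissible primes. Theorem \ref{explicit} and the improvements just noted are essentially contained in their Theorem 1.2 and Corollary 1.3, and we claim novelty only for the proof.

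\medskip

None of these tools is needed here. The earlier proofs divide a Heegner point by $2^r$, whereas we divide the modular parametrization of $E^{(R^*)}$ itself, after correcting it by oldforms. The correction is chosen to contribute nothing at the cusp $0$ or on the Heegner divisor. The result is a single map $g:X_0(CR^2)\to E$, given by \eqref{G}, for which $g([0])$ is an odd multiple of $f([0])$. Its value at $[0]$ gives (i), and Birch's argument applied to $g$ gives (ii).

\medskip

Several ingredients come from earlier work. The use of Chebotarev's theorem, and the control of torsion by ramification, are as in \cite{CLTZ}. Extracting a power of $2$ from a sum over quadratic characters is the idea underlying the methods of Zhao (see \cite[\S 4]{CLTZ}) and Tian \cite{T}. It was applied to modular symbols by Zhai \cite{Z} and by Cai, Li and Zhai \cite{CLZ}, and Lemma \ref{integral} is an analogue, for functions on the upper half plane, of their computations at the cusps. Kriz and Li \cite{KL}, in a different argument with $2$-adic logarithms, also take the twisting primes to be split, so that the twist itself satisfies the Heegner hypothesis. In \cite[Theorem 2.5]{CLTZ} these primes are inert, so our twists of rank one differ from those exhibited there. We do not consider Theorems 1.2--1.4 of \cite{CLTZ}, which concern the particular curve $X_0(49)$.

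\section{Classical facts about Heegner points}

In this section we recall what we need about Heegner points, all of which will have conductor $1$. Let $K=\BQ(\sqrt{-\ell})$, where $\ell>3$ is a prime $\equiv 3\mod 4$. Its class number $h$ is odd, by genus theory. Let $N$ be a positive integer whose prime factors all split in $K$, and choose a prime $\mathfrak p$ of $K$ above each $p\mid N$. For $n\mid N$, put $\mathfrak c_n=\prod_{p}\mathfrak p^{\ord_p(n)}$, and define a divisor of degree $h$ on $X_0(n)$ by
\[
Z_n=\sum_{[\mathfrak a]}\,(\BC/\mathfrak a\to\BC/\mathfrak a\mathfrak c_n^{-1}),
\]
where $[\mathfrak a]$ runs over the ideal classes of $K$. Let $w_N$ be the Fricke involution $z\mapsto -1/(Nz)$. By the theory of complex multiplication (see \cite[\S\S 4--5]{G}), the divisor $Z_N$ is rational over $K$, and its conjugate over $\BQ$ is
\begin{equation}\label{conj}
\overline{Z}_N=w_NZ_N.
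\end{equation}
Moreover, if $tn\mid N$, then
\begin{equation}\label{push}
\text{the map } X_0(N)\to X_0(n) \text{ induced by } z\mapsto tz \text{ sends } Z_N \text{ to } Z_n.
\end{equation}
Indeed, it sends the term of $Z_N$ indexed by $\mathfrak a$ to $(\BC/\mathfrak a\mathfrak c_t^{-1}\to\BC/\mathfrak a\mathfrak c_{tn}^{-1})$, which is the term of $Z_n$ indexed by $\mathfrak a\mathfrak c_t^{-1}$.

\medskip

For a morphism $\pi$ from $X_0(n)$ to an elliptic curve, let $\pi(Z_n)$ be the sum, under the group law, of the images of the points of $Z_n$. We use the theorem of Gross and Zagier in its original form \cite[Theorems I.6.3 and V.2.1]{GZ}.

\begin{thm}\label{gz}
With $K$ and $N$ as above, let $A/\BQ$ be an elliptic curve of conductor $N$, and let $\pi:X_0(N)\to A$ be a non-constant morphism over $\BQ$ with $\pi([\infty])=O$. If $\pi(Z_N)$ has infinite order, then $L(A,s)L(A^{(-\ell)},s)$ has a simple zero at $s=1$.
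\end{thm}

\section{Birch's lemma at higher level}

This section contains the proof of Theorem \ref{explicit}, whose hypotheses we now assume. The letter $q$ always denotes a prime factor of $R$, and we put
\[
N=CR^2,\qquad J=\BQ(\sqrt{q^*}:q\mid R).
\]
Normalize the invariant differential $\omega$ of $E/\BQ$ by $f^*\omega=2\pi i\phi(z)dz$, and identify $E(\BC)$ with $\BC/\Lambda$, where $\Lambda$ is the period lattice of $\omega$. Then $f$ is the reduction modulo $\Lambda$ of
\[
F(z)=2\pi i\int_{i\infty}^z\phi(\tau)d\tau=\sum_{n\geq 1}\frac{a_n}{n}e^{2\pi inz}.
\]
Such integrals of cusp forms are also defined at rational $z$, as limits along vertical lines. For a positive divisor $D$ of $R$, let $\chi_D$ be the Jacobi symbol modulo $D$. On functions $H$ of period $1$, define
\[
V_tH(z)=H(tz),\qquad P_qH(z)=\sum_{u=1}^{q-1}H(z+u/q),\qquad S_qH(z)=\sum_{u=1}^{q-1}\chi_q(u)H(z+u/q).
\]
Note that $P_q$ commutes with $V_t$ when $q\nmid t$. By Gauss, $S_q$ multiplies the $n$-th Fourier coefficient by $\chi_q(n)\sqrt{q^*}$. Thus, writing $\sqrt{D^*}=\prod_{q\mid D}\sqrt{q^*}$, we have
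\begin{equation}\label{FD}
F_D(z):=\Big(\prod_{q\mid D}S_q\Big)F(z)=2\pi i\sqrt{D^*}\int_{i\infty}^z\phi_D(\tau)d\tau,
\qquad \phi_D=\sum_{n\geq 1}\chi_D(n)a_ne^{2\pi inz}.
\end{equation}
As $D$ is prime to $2C$, the form $\phi_D$ is the newform of $E^{(D^*)}$, and has level $CD^2$ (see \cite{AL}). In particular,
\begin{equation}\label{value}
F_D(0)=\sqrt{D^*}\,L(E^{(D^*)},1).
\end{equation}
The whole proof concerns the function
\begin{equation}\label{G}
G=2^{-r}\sum_{D\mid R}\ \prod_{q\mid R/D}(2V_q-1-V_q^2)\,F_D.
\end{equation}
Multiplying out, we can write it as
\begin{equation}\label{old}
2^rG(z)=\sum_{BD=R}\ \sum_{t\mid B^2}\kappa_B(t)F_D(tz),
\end{equation}
with integers $\kappa_B(t)$, and $\kappa_1(1)=1$. Since the polynomial $2V-1-V^2$ is palindromic and vanishes at $V=1$, we have
\begin{equation}\label{kappa}
\kappa_B(t)=\kappa_B(B^2/t),\qquad\text{and}\qquad \sum_{t\mid B^2}\kappa_B(t)=0\ \text{ when } B>1.
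\end{equation}

\medskip

We need two lemmas. The first shows that the denominator in \eqref{G} is only apparent. For a single prime $R=q$, it comes down to the identity
\[
G(z)=(1-a_q/2)F(qz)+\sum_{0<u<q,\ \chi_q(u)=1}F(z+u/q).
\]

\begin{lem}\label{integral}
The function $G$ is a $\BZ$-linear combination of the functions $F(tz+u/R)$, with $t\mid R$ and $u\in\BZ$, in which the sum of the coefficients is the odd integer $m=\prod_{q\mid R}\frac{q+1-a_q}{2}$.
\end{lem}

\begin{proof}
For $q\nmid D$, the form $\phi_D$ has Hecke eigenvalue $\chi_D(q)a_q$ at $q$. On comparing Fourier coefficients, this reads
\[
(1+P_q+V_q^2)F_D=\chi_D(q)a_qV_qF_D.
\]
The operators $P_q$ and $V_q$ commute with those attached to the other primes, so we may use this relation in every factor of \eqref{G}, obtaining
\[
2^rG=\sum_{D\mid R}\ \prod_{q\mid R/D}\big(2V_q-\chi_D(q)a_qV_q+P_q\big)\prod_{q\mid D}S_q\,F.
\]
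Expand the first product. Let $b$ and $c$ be the products of the primes at which the first and the second summands, respectively, are chosen, and put $d=R/(bc)$. Summing over $D\mid d$, and using $\chi_D(c)=\prod_{q\mid D}\chi_q(c)$, we find
\[
G=\sum_{bcd=R}\ \prod_{q\mid b}V_q\ \prod_{q\mid c}\Big(-\frac{a_q}{2}V_q\Big)\ \prod_{q\mid d}\frac{P_q+\chi_q(c)S_q}{2}\ F.
\]
Here $a_q/2$ is an integer, and $(P_q\pm S_q)/2$ is the sum of the $(q-1)/2$ translations by $u/q$ with $\chi_q(u)=\pm1$. Hence $G$ has the stated form, and the coefficients add up to $\prod_{q\mid R}\big(1-\frac{a_q}{2}+\frac{q-1}{2}\big)=m$. This is odd because every $q$ is admissible.
\end{proof}

\begin{lem}\label{maps}
Modulo $\Lambda$, the functions $G$ and $F_D$ define morphisms
\[
g:X_0(N)\to E,\qquad f_D:X_0(CD^2)\to E,
\]
which send $[\infty]$ to $O$. The morphism $g$ is defined over $J$, and $g([0])=mf([0])$. If $\iota:E\to E^{(R^*)}$ is the twisting isomorphism, then $\iota\circ f_R$ is non-constant and defined over $\BQ$.
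\end{lem}

\begin{proof}
A rational number $x$ with denominator prime to $C$ is $\Gamma_0(C)$-equivalent to $0$, so that $F(x)\equiv F(0)\mod\Lambda$. The numbers $tx+u/R$ again have denominators prime to $C$. Hence Lemma \ref{integral} gives
\[
G(x)\equiv mF(0)\mod\Lambda
\]
for all such $x$, and in particular for $x=\gamma(0)$ with $\gamma\in\Gamma_0(N)$. By \eqref{old}, the derivative of $G$ is a cusp form of weight $2$ on $\Gamma_0(N)$. Therefore $G(\gamma z)-G(z)$ is constant, and its value at $z=0$ lies in $\Lambda$. This shows that $g$ exists and that $g([0])=mf([0])$. The same argument applies to $F_D$, which is by definition a $\BZ$-linear combination of the $F(z+u/D)$.

The differential $g^*\omega=dG$, expanded in the parameter $e^{2\pi iz}$, has coefficients in $J$, and so is defined over $J$. Now a morphism $X_0(N)\to E$ is determined by the pull-back of $\omega$ and by its value at the rational point $[\infty]$. Hence $g$ is fixed by $\Aut(\BC/J)$. Similarly, $\iota$ carries $\omega/\sqrt{R^*}$ to a differential on $E^{(R^*)}$ defined over $\BQ$, whose pull-back under $\iota\circ f_R$ is $2\pi i\phi_R(z)dz$. The last assertion follows, since $\phi_R$ is non-zero and has rational coefficients.
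\end{proof}

We can now prove assertion (i) of Theorem \ref{explicit}. Put $z=0$ in \eqref{old}. The terms with $B>1$ cancel by \eqref{kappa}, so that \eqref{value} gives
\[
\sqrt{R^*}\,L(E^{(R^*)},1)=2^rG(0).
\]
As $m$ is odd, the point $g([0])=mf([0])$ lies outside $2E(\BQ)$, and so is not $O$. Thus $G(0)\neq 0$, which proves (i).

\medskip

We turn to assertion (ii), and use the notation of Section 2. Evaluate \eqref{old}, modulo $\Lambda$, on the divisor $Z_N$. By \eqref{push}, the function $F_D(tz)$ contributes $f_D(Z_{CD^2})$, which does not depend on $t$. The terms with $B>1$ therefore cancel again, and
\begin{equation}\label{heeg}
f_R(Z_N)=2^ry,\qquad\text{where}\quad y=g(Z_N)\in E(JK).
\end{equation}
We must show that $y$ has infinite order. The newform $\phi_D$ is an eigenvector of the Fricke involution of its level, so that
\[
F_D\big(-1/(CD^2z)\big)=F_D(0)+\epsilon_DF_D(z),\qquad \epsilon_D=\pm1.
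\]
Taking $z=0$ gives $(1+\epsilon_D)F_D(0)=0$. But $F_D(0)\neq 0$, by (i) applied to $D$, and so $\epsilon_D=-1$. As $N=CD^2B^2$, the substitution $z\mapsto -1/(Nz)$ thus changes $F_D(tz)$ into $F_D(0)-F_D(B^2z/t)$. By \eqref{old} and the symmetry in \eqref{kappa}, the function $G(-1/(Nz))+G(z)$ is constant, and its value at $i\infty$ is $G(0)$. Hence
\begin{equation}\label{fricke}
g\circ w_N+g=mf([0]).
\end{equation}

What remains is the argument of Birch. The prime $\ell$ ramifies in $K$, so it does not divide $CR$, and $K\not\subset J$. Let $\sigma$ be the non-trivial element of $\Gal(JK/J)$. Since $g$ is defined over $J$, we deduce from \eqref{conj} and \eqref{fricke} that
\begin{equation}\label{trace}
y+\sigma y=g(Z_N)+g(w_NZ_N)=hmf([0]).
\end{equation}
The field $JK$ is unramified at the primes dividing $2C$, whereas $\BQ(E[2^\infty])$ is unramified at all other primes. These fields therefore meet in $\BQ$, and so $E(JK)[2^\infty]\subset E(\BQ)$. If $y$ had finite order, then $ay$ would lie in $E(\BQ)$ for some odd integer $a$, and \eqref{trace} would give
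\[
ahmf([0])=2ay\in 2E(\BQ).
\]
This is impossible, because $ahm$ is odd and $f([0])\notin 2E(\BQ)$. Thus $y$ has infinite order, and by \eqref{heeg} so does $f_R(Z_N)$. Theorem \ref{gz}, with $A=E^{(R^*)}$ and $\pi=\iota\circ f_R$, now shows that
\[
L(E^{(R^*)},s)\,L(E^{(-\ell R^*)},s)
\]
has a simple zero at $s=1$. By (i), this zero belongs to the second factor. This proves Theorem \ref{explicit}, and with it Theorem \ref{main}. \qed

\end{document}
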